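\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,euscript,xspace,tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\sfop}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\icat}{$\infty$-category\xspace}
\newcommand{\icats}{$\infty$-categories\xspace}
\newcommand{\lcc}{locally Cartesian closed\xspace}
\newcommand{\C}{\EuScript{C}}
\newcommand{\D}{\EuScript{D}}
\newcommand{\E}{\EuScript{E}}
\newcommand{\X}{\EuScript{X}}
\newcommand{\M}{\EuScript{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Map}{\sfop{Map}}
\newcommand{\Hom}{\sfop{Hom}}
\newcommand{\Core}{\sfop{Core}}
\newcommand{\Path}{\sfop{Path}}
\newcommand{\Tor}{\sfop{Tor}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\refl}{\mathsf{refl}}
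\newcommand{\tr}[1]{\lVert #1\rVert}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheoremstyle{Quoted}{}{}{\itshape}{}{\bfseries}{.}{ }
  {\thmname{#1}\thmnote{ #3}}
\theoremstyle{Quoted}
\newtheorem{thmn}{Theorem}
\newtheorem{exm}{Example}

\title[Constructing Pushouts from Suspensions]{Constructing Pushouts from
Suspensions in Locally Cartesian Closed $\infty$-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a \lcc \icat with a subobject classifier has \emph{all finite
colimits} as soon as it has enough universes closed under \emph{suspension}.
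If Postnikov towers converge, the axiom of replacement can take the place of
suspensions. In general it cannot.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Finite Colimits in Higher Toposes}

The definition of an \emph{elementary topos} does not mention colimits, because
Mikkelsen and Par\'e showed how to build them from finite limits, exponentials
and the subobject classifier \cite{Mik76,Par74}. The definitions of
\emph{elementary $\infty$-topos} proposed in \cite{Shu17,Ras18} do mention them.
They ask for a \lcc \icat with a subobject classifier, enough universes, and
finite colimits. In \emph{homotopy type theory} \cite{HoTT} the last axiom
corresponds to pushout types, from which most other higher inductive types in
common use are built.

Frey and Rasekh \cite{FR} showed that part of this axiom is redundant: finite
coproducts can be constructed, even without universes. They asked exactly which
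conditions have to be added in order to obtain pushouts as well, and suggested
that universes might be enough.

Some pushouts can indeed be found inside a universe. The circle, for instance,
is the type of $\mathbb{Z}$-torsors \cite{BBGS21}. General pushouts can be
encoded in an \emph{impredicative} universe \cite{AFS18,Shu18}, but the
universes of the \icat of spaces are not impredicative. On the negative side,
Anel showed that $\pi$-finite spaces have enough univalent families and lack
pushouts, although these families cannot be chosen closed under dependent sums
and products \cite{Ane21}. Apol and Petrowitsch leave colimits out of their
definition of elementary $\infty$-topos, and recover them by postulating pushout
types \cite{AP25}.

We show that it is enough to postulate one very special colimit, the suspension
of a pointed object.

\begin{thmn}[\ref{thm:main}]
Let $\C$ be a \lcc \icat with a subobject classifier and enough universes closed
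under suspension. Then $\C$ has all finite colimits, and for every span
$A\leftarrow R\to B$ pullback induces an equivalence
\[
\C_{/A\sqcup_R B}\;\simeq\;\C_{/A}\times_{\C_{/R}}\C_{/B}.
\]
\end{thmn}

Universes are understood as in type theory, and in particular contain the
natural numbers (Definition~\ref{def:universe}). The hypothesis says that in
every slice the loop space functor has a left adjoint which preserves smallness.
In other words, it asks for \emph{free higher groups}. It holds in every
elementary $\infty$-topos, and involves no truncatedness or hypercompleteness.

A suspension has no attaching map, so it is not clear at first how suspensions
could produce arbitrary gluings. The reason is that the pushout of the
underlying objects of a span of \emph{groups} is a fiberwise join, and joins of
pointed objects are retracts of suspensions. This lets us glue, in a weak sense,
whenever the target is a path space. That is enough to construct the path spaces
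of an arbitrary pushout, and the pushout itself can then be cut out of a type of
families in the universe.

\subsection*{Can suspensions be constructed too?}

The natural candidate for an axiom that is free of colimits is
\emph{replacement}: the image of a small object in a locally small object is
small. Rijke derived it from pushouts \cite{Rij17}. Together with our
construction this gives an exact criterion (Corollary~\ref{cor:criterion}):
\emph{a universe is closed under pushouts if and only if it is closed under
suspension and satisfies replacement.} When objects can be recovered from their
truncations, the first condition follows from the second.

\begin{thmn}[\ref{thm:postnikov}]
Let $\C$ be a \lcc \icat with a subobject classifier and enough universes
satisfying replacement. If Postnikov towers converge in $\C$, then $\C$ is an
elementary $\infty$-topos.
\end{thmn}

In general, however, the hypothesis on suspensions cannot be removed from the
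main theorem, even in exchange for replacement.

\begin{exm}[\ref{ex:counter}]
There is a \lcc \icat with a subobject classifier, enough universes satisfying
replacement, and all spheres, in which some pointed object has no suspension.
\end{exm}

\subsection*{Structure of the paper}

Section~\ref{sec:universes} fixes our notion of universe and turns the existence
of pushouts into a reflection problem in a Grothendieck $\infty$-topos.
Section~\ref{sec:weak} shows that a weak solution to such a problem can be
improved to a universal one (Proposition~\ref{prop:weak}). We use this in
Section~\ref{sec:susp} to construct suspensions of pushouts
(Proposition~\ref{prop:susp}), and in Section~\ref{sec:pushouts} to construct
the pushouts themselves (Theorem~\ref{thm:one}). Section~\ref{sec:eitop} treats
replacement and the consequences for elementary $\infty$-toposes.

\subsection*{\texorpdfstring{$\infty$}{oo}-Categorical Conventions}

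We follow \cite{Lur09} for \icats and \cite{HoTT} for type theory. Every
cardinal is assumed to lie below an inaccessible one, so that any given \icat
may be treated as small. We write $\sum$ for dependent sums, $\Sigma$ for the
unreduced suspension, and $A*B$ for the join. Paths are concatenated in
diagrammatic order, and $f(p)$ is the image of a path $p$ under a map $f$.

\section{Some Facts about Universes}\label{sec:universes}

Throughout, $\C$ is a \lcc \icat with a subobject classifier. Our starting point
is the main result of \cite{FR}.

\begin{theorem}[Frey--Rasekh]\label{thm:FR}
$\C$ has finite coproducts, and the functor $\Gamma\mapsto\C_{/\Gamma}$ takes
them to products of \icats.
\end{theorem}

A \emph{natural number object} is an initial diagram of the form $1\to N\to N$.

\begin{definition}\label{def:universe}
A \emph{universe} is a map $\U_*\to\U$ such that
$\Map(\Gamma,\U)\to\Core(\C_{/\Gamma})$ is a monomorphism for every $\Gamma$,
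and whose pullbacks, called \emph{small maps}, satisfy the following conditions.
\begin{enumerate}
\item Small maps are closed under composition, diagonals, and dependent products
along small maps.
\item Monomorphisms are small, and there is a natural number object $N$ such
that $N\to1$ is small.
\end{enumerate}
We say that $\C$ has \emph{enough} universes of some kind if every map is small
for a universe of that kind.
\end{definition}

In that case finitely many maps can be made small at once, since they are
pullbacks of their coproduct.

\begin{definition}
Let $\U$ be a universe. In the following $\Gamma$ ranges over all objects of
$\C$.
\begin{enumerate}
\item $\U$ is \emph{closed under pushouts} if every span of small objects of
$\C_{/\Gamma}$ has a pushout in $\C_{/\Gamma}$, and this pushout is small.
\item $\U$ is \emph{closed under suspension} if this holds for the spans
$1\leftarrow A\to1$, where $A$ is a small pointed object of $\C_{/\Gamma}$.
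\item $\U$ satisfies \emph{replacement} if an object $X$ of $\C_{/\Gamma}$ is
small whenever its diagonal is small and some map from a small object to $X$
factors through no proper subobject of $X$.
\end{enumerate}
\end{definition}

\subsection{The enveloping topos}

We want to speak about a pushout before knowing that it exists. So let $\X$ be
the \icat of presheaves of spaces on $\C$ that take finite coproducts to
products. By Theorem~\ref{thm:FR} these are the sheaves for a Grothendieck
topology \cite[Lemma~2.4]{BH21}, so $\X$ is an $\infty$-topos. The Yoneda
embedding $\C\to\X$ preserves finite limits, dependent products and finite
coproducts. We regard it as an inclusion.

Theorem~\ref{thm:FR} also says that the presheaf
$\R\colon\Gamma\mapsto\Core(\C_{/\Gamma})$ belongs to $\X$. It is a subobject of
every sufficiently large object classifier of $\X$. We fix a universe $\U$ of
$\C$, which by definition is a subobject of $\R$.

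From now on we reason in homotopy type theory, interpreted in $\X$
\cite{Shu19}. Types in $\R$ are called \emph{representable}, and types in $\U$
\emph{small}. Unless we say otherwise, \emph{pushouts, coequalizers, suspensions
and joins are those of $\X$}. They are usually not representable. As in
\cite{HoTT}, existence statements assert that data are given, unless they are
qualified by the word `merely'.

\begin{lemma}\label{lem:rules}
The following hold in $\X$.
\begin{enumerate}
\item The representable types contain $0$ and $1$, and are closed under binary
sums, dependent sums, dependent products and identity types. The same is true of
the small types. The type $\U$ is representable.
\item Every representable proposition is small.
\item The small type $N$ satisfies the induction principle for families of
representable types, with computation rules up to homotopy.
\end{enumerate}
\end{lemma}
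\begin{proof}
Since $\C$ generates $\X$ under colimits, the statements can be checked in
contexts $\Gamma\in\C$, where they concern $\C_{/\Gamma}$. Then (1) and (2)
follow from Definition~\ref{def:universe} and the properties of the Yoneda
embedding. For binary sums, note that they are dependent sums over the subobject
$1+1$ of $N\simeq1+1+N$. For (3), the adjunction $\Gamma^*\dashv\Gamma_*$ shows
that $\Gamma^*N$ is a natural number object of $\C_{/\Gamma}$. Applying its
universal property to the total space of a family gives induction.
\end{proof}

Note that $N$ need not be the natural number object of $\X$. Whenever we use
recursion we therefore have to check that the target is representable.

\begin{definition}
A type is \emph{cellular} if it is merely equivalent to a pushout of small
types. A type $K$ is \emph{tame} if $\prod_{k:K}X(k)$ is representable whenever
all $X(k)$ are, and small whenever all $X(k)$ are.
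\end{definition}

The cellular types are also those that are merely coequalizers of small types.
Small types are tame. So are pushouts of tame types, since a product over a
pushout is a pullback of products. In particular, cellular types and their
suspensions are tame.

Let $\Omega$ be the representable type of small propositions. If $K$ is
representable or tame, then
\[
\tr{K}\;=\;\prod_{\varphi:\Omega}\bigl((K\to\varphi)\to\varphi\bigr)
\]
is a small proposition, and it is the least representable proposition implied by
$K$. We call $K$ \emph{inhabited} if $\tr K$ holds. Thus we may choose a point of
an inhabited type whenever we are proving a representable proposition. In these
terms, replacement says that a representable type is small if its identity types
are small and it receives a map with inhabited fibers from a small type.

\subsection{Reflections}

Let $\cL$ be a class of types. A map $K\to K'$ is an \emph{$\cL$-equivalence} if
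$X^{K'}\to X^K$ is an equivalence for all $X$ in $\cL$. It is an
\emph{$\cL$-reflection} if moreover $K'$ lies in $\cL$. By a \emph{small
reflection} we mean an $\R$-equivalence with small codomain. Reflections are
unique, so by univalence it is a proposition that a type has one.

\begin{lemma}\label{lem:translate}
A span in $\C_{/\Gamma}$ has a pushout in $\C_{/\Gamma}$ if and only if its
pushout in $\X$ has an $\R$-reflection in context $\Gamma$. In that case the
reflection is the pushout in $\C_{/\Gamma}$.
\end{lemma}
\begin{proof}
An $\R$-reflection is the same as a cocone in $\C_{/\Gamma}$ that is a pushout
after pullback along every $\Delta\to\Gamma$ in $\C$. Pullback functors preserve
all pushouts that exist, being left adjoints.
\end{proof}

\begin{lemma}\label{lem:local}
Let $K$ be tame, and let $A$ be an inhabited representable type. If $K$ has a
small reflection under the assumption $a:A$, then it has a small reflection.
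\end{lemma}
\begin{proof}
As $K$ is tame and $\U$ is representable, the proposition that $K$ has a
$\U$-reflection is representable. It follows from $A$, so it holds. Let
$K\to K'$ be the $\U$-reflection and let $X$ be representable. That
$X^{K'}\to X^K$ is an equivalence is again a representable proposition. It
follows from $A$ by uniqueness of $\U$-reflections, so it holds as well.
\end{proof}

\section{Weak Reflections}\label{sec:weak}

This section provides an internal version of Freyd's initial object theorem. For
complete \icats the theorem is proved in \cite{NRS20}, but limits of infinite
coherent diagrams are not available to us. We use instead the idea of splitting
an idempotent, which Shulman introduced for impredicative encodings
\cite{Shu18}. The splitting lemma is from \cite{Shu16}. We include a proof since
our $N$ has only a restricted induction principle.

\begin{lemma}[Shulman]\label{lem:split}
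Let $e$ be an endomap of a small type $W$, with paths $I_x\colon e(ex)=ex$ such
that $e(I_x)=I_{ex}$ for all $x$. Put
\[
W'=\sum_{x:N\to W}\ \prod_{n:N}\,(ex_{n+1}=x_n).
\]
Then there are maps $i\colon W'\to W$ and $r\colon W\to W'$ with $ir=e$ and
$ri=\id$.
\end{lemma}
\begin{proof}
Let $i(x,\gamma)=x_0$, and let $r(w)$ be the constant sequence $(ew,I_w)$. Then
$ir=e$. A path $(x,\gamma)=(x',\gamma')$ in $W'$ consists of paths
$h_n\colon x_n=x'_n$ with $\gamma_n\cdot h_n=e(h_{n+1})\cdot\gamma'_n$.

Given $y,z:W$, call $p\colon ey=ez$ \emph{compatible} if
$I_y\cdot p=e(p)\cdot I_z$. Compatible paths are closed under concatenation and
inversion. Paths of the form $e(q)$ are compatible by naturality of $I$, and
$I_y\colon e(ey)=ey$ is compatible by hypothesis. For $(x,\gamma):W'$ define
$h_n\colon ex_0=ex_n$ by
\[
h_0=\refl,\qquad h_{n+1}=h_n\cdot e(\gamma_n)^{-1}\cdot I_{x_{n+1}}.
\]
By induction all $h_n$ are compatible. Cancelling $I_{x_{n+1}}$ from the
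compatibility of $h_{n+1}$ gives $I_{x_0}\cdot h_n=e(h_{n+1})\cdot e(\gamma_n)$.
Hence $ri(x,\gamma)=(ex_n,e(\gamma_n))_n$. Now shift the index on both sides. The
left side is constant and does not change. The right side becomes
$(ex_{n+1},e(\gamma_{n+1}))_n$, which equals $(x,\gamma)$ by means of the paths
$\gamma_n$.
\end{proof}

For families $X,Y$ over a type $B$ we write
$\Hom(X,Y)=\prod_{b:B}(X(b)\to Y(b))$.

\begin{proposition}\label{prop:weak}
Let $\cL$ be a class of representable types closed under dependent sums,
identity types, and products indexed by small types. Let $A$ be a family over
$B$ such that $B$ and $\sum_bA(b)$ are tame. Suppose given a family $W$ of small
types in $\cL$ and $\eta\colon\Hom(A,W)$ such that
\[
\eta^*\colon\Hom(W,X)\to\Hom(A,X)
\]
has a section for every family $X$ of types in $\cL$. Then there is a family
$W'$ of small types in $\cL$ and $\eta'\colon\Hom(A,W')$ such that $(\eta')^*$
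is an equivalence for every such $X$.
\end{proposition}
\begin{proof}
Call a family $X$ in $\cL$ together with $f\colon\Hom(A,X)$ an \emph{object}. A
\emph{morphism} $(X,f)\to(Y,f')$ is a map $u\colon\Hom(X,Y)$ with a path
$uf=f'$. The hypothesis assigns to every object a morphism from $(W,\eta)$.

Parallel pairs of morphisms $(u_l,p_l),(v_l,q_l)\colon(X,f)\to(Y,f')$, indexed
by a small type, can be equalized simultaneously. Indeed, the family
\[
Z(b)=\sum_{x:X(b)}\prod_l\,(u_lx=v_lx)
\]
becomes an object by means of $f$ and the paths $p_l\cdot q_l^{-1}$, and the
projection $Z\to X$ is a morphism which equalizes each pair.

\emph{Step 1: a weakly constant operation.} By tameness, the endomorphisms of
$(W,\eta)$ form a small type. Equalize all of them with the identity, and
precompose with a morphism out of $(W,\eta)$. This gives an endomorphism
$\varepsilon$ with $d\varepsilon=\varepsilon$ for every endomorphism $d$. In the
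same way, to any two morphisms $g,g'\colon(W,\eta)\to(X,f)$ we can assign an
endomorphism $d$ with $gd=g'd$. Therefore
\[
g\varepsilon=gd\varepsilon=g'd\varepsilon=g'\varepsilon .
\]
Thus $g\mapsto g\varepsilon$ is a weakly constant endomap of the type $E(X,f)$ of
morphisms $(W,\eta)\to(X,f)$. The type of fixed points of a weakly constant
endomap is a proposition \cite[Lemma~4.1]{KECA17}, and every value of the map is
a fixed point. Hence $\sum_{g:E(X,f)}(g\varepsilon=g)$ is contractible.

\emph{Step 2: a coherent idempotent.} Let $T$ be the fiberwise pushout of
\[
W\xleftarrow{\ [\varepsilon,\id]\ }W\sqcup_AW\xrightarrow{\ [\id,\id]\ }W,
\]
let $k\colon W\to T$ be the first inclusion, and put $j=k\eta$. The fiber of
$j^*\colon\Hom(T,X)\to\Hom(A,X)$ over $f$ is the type of fixed points from
Step~1. So $j^*$ is an equivalence for all families $X$ in $\cL$. In particular
there is $t\colon T\to W$ with $tj=\eta$, and hence a path $\omega\colon ktj=j$.

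For $g\colon T\to X$ with $X$ in $\cL$, let $\theta_g\colon gkt=g$ be the unique
path that restricts along $j$ to $g\omega$. Uniqueness gives
$u\theta_g=\theta_{ug}$ for every map $u$ between families in $\cL$. Since
$\theta$ is a homotopy from $g\mapsto gkt$ to the identity, we also have
$\theta_{gkt}=\theta_gkt$ \cite[Corollary~2.4.4]{HoTT}. Put $e=tk$ and
$I=\theta_tk\colon ee=e$. Then
\[
eI=(tk\,\theta_t)k=\theta_{tkt}\,k=\theta_t\,ktk=Ie .
\]

\emph{Step 3: the splitting.} Lemma~\ref{lem:split}, applied fiberwise, gives
$W'$, $i$ and $r$. The explicit formula shows that $W'$ consists of small types
in $\cL$. Put $\eta'=r\eta$. For $f\colon\Hom(A,X)$ let $\bar f\colon T\to X$ be
its extension along $j$. Then $f\mapsto\bar fki$ is inverse to $(\eta')^*$. In
one direction, $\bar fkir\eta=\bar fktj=\bar fj=f$. In the other, the extension
of $gr\eta$ is $grt$, and $grtki=griri=g$.
\end{proof}

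We will use the case $B=1$, $\cL=\R$ in the following form. \emph{A tame type has
a small reflection if it admits a map to a small type along which all maps to
representable types extend.}

\section{Suspensions of Pushouts}\label{sec:susp}

In this section $\U$ is closed under suspension. By Lemma~\ref{lem:translate}
this means that $\Sigma A$ has a small reflection for every small pointed type
$A$. We show that the same is then true for inhabited cellular types.

\begin{lemma}\label{lem:join}
The join of two inhabited small types has a small reflection.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:local} we may assume that the two types $A$ and $B$ are
pointed. Then both inclusions $A\to A*B\leftarrow B$ are homotopic to constant
maps. Now $\Sigma(A\times B)$ is the pushout of $A*B\leftarrow A+B\to1+1$, so
these homotopies define a retraction of $A*B\to\Sigma(A\times B)$. Hence every
map from $A*B$ to a representable type extends to the small reflection of
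$\Sigma(A\times B)$, and Proposition~\ref{prop:weak} applies.
\end{proof}

The next lemma is where arbitrary maps enter. It is a relative of Ganea's
description of the fiber of $X\vee Y\to X\times Y$ as $\Omega X*\Omega Y$.

\begin{lemma}\label{lem:paths}
Let $S_1\xleftarrow{f}S_0\xrightarrow{g}S_2$ be maps of small types, and let
$n,s:S_0$. Suppose that all identity types of the fibers of $f$ and $g$ are
inhabited. Then the pushout of
\[
(fn=fs)\longleftarrow(n=s)\longrightarrow(gn=gs)
\]
has a small reflection.
\end{lemma}
\begin{proof}
Consider the small type
\[
G=\sum_{z:S_0}(fn=fz)\times(gz=gs).
\]
For $c=(z,p,q)$ in $G$, let $K(c)$ be the type of paths from $(n,\refl)$ to
$(z,p)$ in $\sum_z(fn=fz)$. Let $L(c)$ be the type of paths from $(z,q)$ to
$(s,\refl)$ in $\sum_z(gz=gs)$. Both are small, and inhabited by assumption.
Contracting based path spaces gives
\begin{gather*}
\sum_cK(c)\simeq(gn=gs),\qquad\qquad\sum_cL(c)\simeq(fn=fs),\\
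\sum_cK(c)\times L(c)\;\simeq\sum_{q:gn=gs}\ \sum_{\gamma:n=s}(q=g(\gamma))
\;\simeq\;(n=s).
\end{gather*}
The element corresponding to $\gamma\colon n=s$ lies over
$c=(n,\refl,g(\gamma))$. So its projection to $\sum_cK(c)$ corresponds to
$g(\gamma)$. Its projection to $\sum_cL(c)$ corresponds to the transport of
$\refl\colon fn=fn$ along $\gamma$, which is $f(\gamma)$.

Since dependent sums commute with pushouts, the pushout in question is
$\sum_cK(c)*L(c)$. Each of these joins has a small reflection by
Lemma~\ref{lem:join}, and the sum of these over $G$ is a small reflection of the
sum.
\end{proof}

For a type $X$ with two points $x,y$ write $\Path(X)=(x=y)$. The functor $\Path$
is right adjoint to $\Sigma$, viewed as a functor to bipointed types.

\begin{proposition}\label{prop:susp}
If $Z$ is cellular and inhabited, then $\Sigma Z$ has a small reflection.
\end{proposition}
\begin{proof}
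We are proving a proposition, so we may write $Z$ as the coequalizer of two maps
$A\rightrightarrows B$ of small types. Then $B$ is inhabited, and by
Lemma~\ref{lem:local} we may assume that it is pointed. Rewrite $Z$ as the
pushout of the span
\[
B\longleftarrow A+B\longrightarrow B
\]
whose legs are the identity on $B$ and the given maps on $A$. Both legs have a
section. Let $S_0$ and $S_1$ be the small reflections of $\Sigma(A+B)$ and
$\Sigma B$. Their universal properties give a map of spans of bipointed types
\[
\begin{tikzcd}[row sep=small]
\Sigma B\ar[d]&\Sigma(A+B)\ar[l]\ar[r]\ar[d]&\Sigma B\ar[d]\\
S_1&S_0\ar[l,"f"]\ar[r,"g"']&S_1
\end{tikzcd}
\]
in which $f$ and $g$ have sections. Write $n,s$ for the two points of $S_0$.

We check the hypothesis of Lemma~\ref{lem:paths}. As $B$ is pointed, the map
$\Sigma(A+B)\to S_0$ factors through the representable subtype $\sum_z\tr{n=z}$.
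By the universal property, this subtype is all of $S_0$. Now let $t$ be a
section of $f$, and let $(z,p)$ and $(z',p')$ lie in the fiber of $f$ over $y$.
To show that their identity type is inhabited we may assume $z=z'=ty$. We then
need a loop $\ell$ at $ty$ with $f(\ell)=p\cdot(p')^{-1}$. It exists because
$ft=\id$ makes $f$ a split surjection on loops at $ty$. The same argument
applies to $g$.

So the pushout $Z^\sharp$ of $\Path(S_1)\leftarrow\Path(S_0)\to\Path(S_1)$ has a
small reflection $Z^\sharp\to W$. Let $M$ be the pushout of
$S_1\leftarrow S_0\to S_1$. The map $\Sigma Z\to M$ is a pushout of
$\R$-equivalences in the arrow category, and hence an $\R$-equivalence.
Transposing the map of spans above and taking pushouts gives a commutative square
\[
\begin{tikzcd}[row sep=small]
Z\ar[r]\ar[d]&\Path(\Sigma Z)\ar[d]\\
Z^\sharp\ar[r]&\Path(M).
\end{tikzcd}
\]

Now let $k\colon\Sigma Z\to X$ with $X$ representable, and give $X$ the two
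points determined by $k$. Then $k$ extends to $M$. By the square, its transpose
$Z\to\Path(X)$ extends to $Z^\sharp$. It extends further to $W$ because
$\Path(X)$ is representable. Transposing back, $k$ extends along
$\Sigma Z\to\Sigma W$. Since $W$ is small and pointed, $\Sigma W$ has a small
reflection, and $k$ extends to that as well. This small type does not depend on
$X$ or $k$, so Proposition~\ref{prop:weak} concludes the proof.
\end{proof}

\begin{corollary}\label{cor:hull}
To every cellular type $Z$ we can assign a map $Z\to HZ$ with $HZ$ small, along
which every map from $Z$ to an identity type of a representable type extends.
\end{corollary}
\begin{proof}
For $u:\tr Z$ let $S_u$ be the small reflection of $\Sigma Z$, and put
\[
HZ=\sum_{u:\tr Z}\Path(S_u).
\]
A point of $Z$ gives an element $u$ and a meridian of $S_u$, which defines
$Z\to HZ$. A map $Z\to(x=_Xy)$ with $X$ representable induces a bipointed map
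$S_u\to X$ for every $u$. Applying $\Path$ gives the extension.
\end{proof}

It will matter that $HZ$ depends only on the type $Z$, and not on a presentation
of $Z$ as a pushout.

\section{Pushouts}\label{sec:pushouts}

We now construct arbitrary pushouts. The model for the argument is a
construction of coequalizers in a $1$-topos. Given $R\rightrightarrows A$, one
intersects all invariant subobjects containing a given point of $A$ to obtain its
equivalence class, and collects these classes in a subobject of $\Omega^A$. If we
replace $\Omega$ by $\U$, and invariant subobjects by families over the pushout,
two difficulties appear.
\begin{enumerate}
\item Families cannot be intersected, and the product of all small families is no
longer small.
\item A construction inside $\U$ has, at first, a universal property only with
respect to small types.
\end{enumerate}
Both are resolved by Lemma~\ref{lem:zigzag}, which approximates a possibly large
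family of path spaces by a small family. Its proof is a weak form of W\"arn's
zigzag construction \cite{War24}. The description of the path spaces of a pushout
as an initial pointed family is due to Kraus and von Raumer \cite{KvR19}. The
final step is modelled on the construction of the circle in \cite{BBGS21} and of
separated reflections in \cite{CORS20}.

For use in Section~\ref{sec:eitop} we work relative to a class $\K$ of
representable types. We assume that $\K$ contains the representable propositions
and is closed under dependent sums, identity types, and products indexed by
representable types. We also assume that the type $\U_\K$ of its small members is
representable. A representable type is \emph{separated} if its identity types lie
in $\K$. Our standing hypothesis is the following.
\begin{itemize}
\item[(H)] To every cellular type $Z$ is assigned a map $Z\to HZ$ with
$HZ:\U_\K$, along which every map from $Z$ to an identity type of a separated
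type extends.
\end{itemize}
For the main theorem we take $\K=\R$, and then (H) is Corollary~\ref{cor:hull}.

Let $P$ be the pushout of a span $A\xleftarrow{u}R\xrightarrow{v}B$ of small
types. We suppress the maps $A\to P\leftarrow B$ from the notation.

\begin{lemma}\label{lem:zigzag}
Let $D(p)=(x_p=_{T_p}y_p)$, for $p:P$, be a family of identity types of separated
types. Let $a_0:A$ and $d_0:D(a_0)$. Then there are a family
$W\colon P\to\U_\K$, a point $w_0:W(a_0)$, and a map in $\Hom(W,D)$ that sends
$w_0$ to $d_0$.
\end{lemma}
\begin{proof}
The total space $\tilde P$ of $D$ is the pushout of the span
$\tilde A\xleftarrow{u}\tilde R\xrightarrow{v}\tilde B$ obtained by pullback
along $\tilde P\to P$. These three types are representable, and
\begin{equation}\label{eq:cart}
R\times_A\tilde A\;\simeq\;\tilde R\;\simeq\;R\times_B\tilde B .
\end{equation}
For a type $X$ over $\tilde A$ we write $X(\alpha)$ for its fibers, and likewise
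over $\tilde B$. A \emph{stage} consists of a small type $X$ with a map to
$\tilde A$, a small type $Y$ with a map to $\tilde B$, and maps
\[
\varphi_\rho\colon X(u\rho)\to Y(v\rho)\qquad(\rho:\tilde R).
\]
The type of stages is representable.

Given a stage, form the following pushout of types over $\tilde A$.
\[
\begin{tikzcd}[row sep=small]
\tilde R\times_{\tilde A}X\ar[r,"\varphi"]\ar[d]
&\tilde R\times_{\tilde B}Y\ar[d]\\
X\ar[r]&X^\flat
\end{tikzcd}
\]
The two upper types lie over $\tilde A$ by means of $u$, and they are small by
\eqref{eq:cart}. So the fiber $X^\flat_a$ of $X^\flat\to A$ over any $a$ is
cellular, and it comes with a map to $D(a)$. By (H), the map
$X^\flat\to\tilde A$ factors through the small type $X'=\sum_aH(X^\flat_a)$. On
fibers we obtain
\[
\sigma_\alpha\colon X(\alpha)\to X'(\alpha),\qquad
\psi_\rho\colon Y(v\rho)\to X'(u\rho),\qquad
\psi_\rho\varphi_\rho=\sigma_{u\rho}.
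\]
Now $(Y,X',\psi)$ is a stage for the reversed span. The same construction gives a
small type $Y'$ over $\tilde B$ with
\[
\tau_\beta\colon Y(\beta)\to Y'(\beta),\qquad
\varphi'_\rho\colon X'(u\rho)\to Y'(v\rho),\qquad
\varphi'_\rho\psi_\rho=\tau_{v\rho}.
\]

We have defined an endomap $(X,Y,\varphi)\mapsto(X',Y',\varphi')$ of a
representable type, so we may iterate it along $N$. We start with $X_0=1$, lying
over $(a_0,d_0)$, and $Y_0=\tilde R\times_{\tilde A}X_0$, with the tautological
maps $\varphi_\rho$. The sums $X_\infty=\sum_{n:N}X_n$ and
$Y_\infty=\sum_{n:N}Y_n$ are small. Summing the data above, we get endomaps
$\sigma$ of $X_\infty$ over $\tilde A$ and $\tau$ of $Y_\infty$ over $\tilde B$,
together with
\[
\varphi_\rho\colon X_\infty(u\rho)\rightleftarrows Y_\infty(v\rho):\!\psi_\rho,
\qquad\psi_\rho\varphi_\rho=\sigma_{u\rho},
\qquad\varphi_\rho\psi_\rho=\tau_{v\rho}.
\]

For an endomap $h$ let $\Tor(h)$ be its mapping torus, the coequalizer of $h$ and
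the identity. For any maps $\varphi\colon X\rightleftarrows Y:\!\psi$ we have
$\Tor(\psi\varphi)\simeq\Tor(\varphi\psi)$. Indeed, both arise from the mapping
torus of the induced endomap of $X+Y$ by contracting one of its two cylinders. By
univalence, the families $\Tor(\sigma_\alpha)$ and $\Tor(\tau_\beta)$ therefore
glue to a family $\tilde Z$ over $\tilde P$. Put
\[
Z(p)=\sum_{d:D(p)}\tilde Z(p,d).
\]
For $a:A$, the type $Z(a)$ is the mapping torus of an endomap of the fiber of
$X_\infty\to A$ over $a$. This fiber is small, so $Z(a)$ is cellular. The same
holds for $b:B$, and as being cellular is a proposition, it holds for all $p:P$.

Let $W(p)=H(Z(p))$. By (H) the projections $Z(p)\to D(p)$ extend to $W(p)$. The
point of $X_0$ gives an element of $Z(a_0)$ over $d_0$, and we take $w_0$ to be
its image.
\end{proof}

Let $E\colon P\to\U_\K$. We call a point $e:E(p)$ \emph{initial} if evaluation at
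$e$ is an equivalence $\Hom(E,F)\to F(p)$ for every $F\colon P\to\U_\K$. Since
$P$ is tame, this is a representable proposition.

\begin{lemma}\label{lem:initial}
For every $p_0:P$ the type of pairs of a family $E\colon P\to\U_\K$ and an
initial point $e_0:E(p_0)$ is contractible. For this family, with total space
$Q=\sum_pE(p)$, the following hold.
\begin{enumerate}
\item Every point of $E$ is initial.
\item The diagonal $X\to X^Q$ is an equivalence for every separated type $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The pairs $(E,e_0)$ form a proposition, by their universal property and
univalence. So all the claims are propositions, and by symmetry we may assume
that $p_0$ is a point $a_0$ of $A$.

The type $J=\sum_{F:P\to\U_\K}F(a_0)$ is representable, and $T=(J\to\U_\K)$ is
separated by univalence. Define $h\colon P\to T$ by $h(p)(F,f)=F(p)$. Apply
Lemma~\ref{lem:zigzag} to $D(p)=(ha_0=hp)$ and $d_0=\refl$, obtaining $(W,w_0)$.
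For each $(F,f):J$, transport of $f$ gives a map in $\Hom(D,F)$ that sends $d_0$
to $f$. Hence evaluation at $w_0$ is a split surjection $\Hom(W,F)\to F(a_0)$.

We can now apply Proposition~\ref{prop:weak} with $\cL=\U_\K$ and base $P$ to the
family $p\mapsto(a_0=p)$. The total space of this family is contractible, hence
tame, and maps from it to $F$ are points of $F(a_0)$. The result is a family $E$
with an initial point $e_0$. Put $q_0=(a_0,e_0)$.

Every family $F\colon Q\to\U_\K$ with a point over $q_0$ has a section. Indeed,
initiality gives a pointed map from $E$ to $p\mapsto\sum_{e:E(p)}F(p,e)$, and
shows that its composite with the projection to $E$ is the identity.

For (1), apply this to the family of propositions `$e$ is initial'. For (2), it
suffices to show that every $k\colon Q\to X$ is homotopic to the constant map at
$kq_0$. The type $Q$ is again a pushout of small types, and $q_0$ comes from one
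end of its span. So Lemma~\ref{lem:zigzag} applies to $Q$ and the family
$q\mapsto(kq_0=kq)$. It gives a map into this family from a family $Q\to\U_\K$
with a point over $q_0$. The latter has a section, and its image is the required
homotopy.
\end{proof}

\begin{proposition}\label{prop:reflect}
Under hypothesis \emph{(H)}, the type $P$ has a reflection $P\to P'$ into the
separated types. The identity types of $P'$ are small, and the fibers of
$A+B\to P'$ are inhabited.
\end{proposition}
\begin{proof}
Let $P'$ be the type of families $E\colon P\to\U_\K$ such that every point of $E$
is initial and $\sum_{c:A+B}E(c)$ is inhabited. It is representable because $P$
is tame. Its identity types are the types $\prod_p(E(p)\simeq E'(p))$, which are
small and lie in $\K$. So $P'$ is separated. Consider the projections
\[
P\;\longleftarrow\;\sum_{p:P}\ \sum_{E:P'}E(p)\;\longrightarrow\;P'.
\]
The left fiber over a point $c$ of $A+B$ is, by Lemma~\ref{lem:initial}(1), the
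type of families with an initial point over $c$. This is contractible. Hence the
left map is an equivalence, and we obtain a map $P\to P'$ whose fiber over $E$ is
$Q_E=\sum_pE(p)$. In particular, the fiber of $A+B\to P'$ over $E$ is
$\sum_{c:A+B}E(c)$, which is inhabited.

Let $X$ be separated. Since $Q_E$ is tame, it is a representable proposition that
$X\to X^{Q_E}$ is an equivalence. To prove it we may therefore choose a point of
$E$. This point is initial, so Lemma~\ref{lem:initial}(2) applies. Taking the
product over all $E:P'$, we see that $X^{P'}\to X^P$ is an equivalence.
\end{proof}

\begin{theorem}\label{thm:one}
Let $\U$ be a universe in $\C$ that is closed under suspension. Then every span
of small objects in a slice $\C_{/\Gamma}$ has a pushout, and the diagonal of
this pushout is small. If $\U$ satisfies replacement, the pushout is itself
small.
\end{theorem}
\begin{proof}
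Hypothesis (H) holds for $\K=\R$ by Corollary~\ref{cor:hull}, and then every
representable type is separated. The claims follow from
Proposition~\ref{prop:reflect}, read in context $\Gamma$, and
Lemma~\ref{lem:translate}.
\end{proof}

Our main result follows.

\begin{theorem}\label{thm:main}
Let $\C$ be a \lcc \icat with a subobject classifier and enough universes closed
under suspension. Then $\C$ has all finite colimits, and for every span
$A\leftarrow R\to B$ pullback induces an equivalence
\[
\C_{/A\sqcup_R B}\;\simeq\;\C_{/A}\times_{\C_{/R}}\C_{/B}.
\]
\end{theorem}
\begin{proof}
There is an initial object by Theorem~\ref{thm:FR}, and there are pushouts by
Theorem~\ref{thm:one}. These generate all finite colimits
\cite[Corollary~4.4.2.4]{Lur09}. The displayed functor is fully faithful because
pushouts are stable under pullback. An object of its codomain is classified by a
cocone from the span to some universe $\U$, and hence comes from a map
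$A\sqcup_RB\to\U$. So the functor is essentially surjective.
\end{proof}

\begin{remark}
The syntax of Martin-L\"of type theory with univalent universes and propositional
resizing presents a \lcc \icat with a subobject classifier and enough universes
\cite{Kap17,AP25}. For this \icat, Theorem~\ref{thm:one} says that pushout types
are definable from suspension types, with computation rules up to homotopy. The
pushout of types in $\U$ is a subtype of a type of $\U$-valued families, so
without replacement it lies in the next universe.
\end{remark}

\section{Suspensions and Replacement in an Elementary
\texorpdfstring{$\infty$}{oo}-Topos}\label{sec:eitop}

We finally turn to the axioms of \cite{Shu17,Ras18}, which in our terminology
read as follows.

\begin{definition}
An \emph{elementary $\infty$-topos} is a finitely cocomplete \lcc \icat with a
subobject classifier and enough universes closed under pushouts.
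\end{definition}

Those sources do not impose condition (2) of Definition~\ref{def:universe}. This
makes no difference, since a natural number object always exists \cite{Ras21} and
universes can be enlarged.

\begin{corollary}\label{cor:criterion}
A universe is closed under pushouts if and only if it is closed under suspension
and satisfies replacement. Hence a \lcc \icat with a subobject classifier is an
elementary $\infty$-topos if and only if it has enough universes with these two
properties.
\end{corollary}
\begin{proof}
Sufficiency follows from Theorems~\ref{thm:one} and~\ref{thm:main}. The necessity
of replacement is Rijke's theorem \cite[Theorem~4.6]{Rij17}: for a univalent
universe closed under pushouts, the image of a small type in a type with small
identity types is small.
\end{proof}

It remains to see how much replacement achieves on its own. Call a universe $\U'$
\emph{larger} than $\U$ if $\U_*\to\U$ and $\U\to1$ are $\U'$-small. Being an
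$n$-type is a predicate on $\U'$ defined by recursion, where $n+1$ ranges over
$N$. Thus $n$ is an \emph{internal} variable in what follows.

\begin{lemma}\label{lem:trunc}
Let $\U$ satisfy replacement, and let $\U'$ be a larger universe. Then for all
$n\geq-1$, every cellular type $Z$ has a reflection $Z\to\tr Z_n$ into the
$\U'$-small $n$-types, and $\tr Z_n$ is small.
\end{lemma}
\begin{proof}
It suffices to treat pushouts of spans of small types. For fixed $n$ the claim
then quantifies only over representable types, so it is a representable
proposition and we may use induction. For $n=-1$ take $\tr Z$.

For the inductive step, note that Lemma~\ref{lem:rules} remains true if
`representable' is read as `$\U'$-small'. The proofs of
Propositions~\ref{prop:weak} and~\ref{prop:reflect} use nothing else about
representable types, so they remain valid under this reading. Let $\K$ be the
class of $\U'$-small $n$-types, whose separated types are the $\U'$-small
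$(n+1)$-types. By induction (H) holds with $HZ=\tr Z_n$.
Proposition~\ref{prop:reflect} gives the reflection into $(n+1)$-types, and it is
small by replacement.
\end{proof}

As $\tr Z_n$ is also the reflection into small $n$-types, it does not depend on
$\U'$. The universal properties arrange these types in a tower under $Z$,
naturally in $Z$. Suppose that $\C$ has enough universes satisfying replacement.
We say that \emph{Postnikov towers converge} in $\C$ if for each such universe
$\U$ the map
\[
X\longrightarrow\lim_n\,\tr X_n
\]
is an equivalence for all $X:\U$. This is the case in the \icat of spaces, and in
every \icat of presheaves of spaces.

\begin{theorem}\label{thm:postnikov}
Let $\C$ be a \lcc \icat with a subobject classifier and enough universes
satisfying replacement. If Postnikov towers converge in $\C$, then $\C$ is an
elementary $\infty$-topos.
\end{theorem}
\begin{proof}
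By Corollary~\ref{cor:criterion} it suffices to show that every universe $\U$
satisfying replacement is closed under suspension. For $A:\U$ the type
$W=\lim_n\tr{\Sigma A}_n$ is small, and it receives a map from $\Sigma A$.

Let $\U'$ be a larger universe satisfying replacement, and let $X:\U'$. A map
$\Sigma A\to X$ induces a map of towers by Lemma~\ref{lem:trunc}, and hence an
extension $W\to\lim_n\tr X_n\simeq X$. By Proposition~\ref{prop:weak}, $\Sigma A$
has a $\U'$-reflection, and this reflection is small. It is then the
$\U$-reflection of $\Sigma A$, so it does not depend on $\U'$. Every object of
every slice of $\C$ is small for some such $\U'$. The $\U$-reflection is
therefore an $\R$-reflection, and we conclude by Lemma~\ref{lem:translate}.
\end{proof}

Without the assumption on Postnikov towers the theorem is false.

\begin{example}\label{ex:counter}
We construct a \lcc \icat $\E$ with a subobject classifier, enough universes
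satisfying replacement, and all spheres, in which some pointed object has no
suspension.

Let $\D$ be the derived \icat of the polynomial ring $\Q[x_1,x_2,\dots]$. Call an
object $V$ \emph{$x_i$-complete} if the limit of
$\cdots\xrightarrow{x_i}V\xrightarrow{x_i}V$ vanishes. Let $\D_n$ consist of the
objects that are $x_i$-complete for all $i>n$. Then
$\D_0\subseteq\D_1\subseteq\cdots$, and each $\D_n$ is the image of an exact
accessible localization $L_n$ of $\D$.

Let $\E_\infty$ be the \icat of pairs $(X,F)$ of a space $X$ and a local system
$F\colon X\to\D$. A map $(X,F)\to(Y,G)$ consists of maps $f\colon X\to Y$ and
$F\to f^*G$, and we call the fiber of the latter its \emph{kernel}. Since $\D$ is
stable and presentable, $\E_\infty$ is an $\infty$-topos \cite{Hoy19}. Applying
$L_n$ pointwise gives a left exact localization onto the full subcategory $\E_n$
of pairs with values in $\D_n$. We put
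\[
\E=\bigcup_n\E_n .
\]

\emph{The basic structure.} Each $\E_n$ is closed in $\E_\infty$ under finite
limits and dependent products, so $\E$ is \lcc. The kernel of the diagonal of a
map is a shift of its kernel. Monomorphisms therefore have zero kernel, and the
subobjects of $(X,F)$ are the subsets of $\pi_0X$. The functor $X\mapsto(X,0)$
from spaces to $\E_\infty$ preserves colimits and lands in $\E$. Hence $\E$
contains the subobject classifier $(2,0)$, the natural number object
$(\mathbb N,0)$, and all spheres.

\emph{Universes.} Let $\M_n$ be the class of maps in $\E_\infty$ whose kernel
takes values in $\D_n$. These are the maps whose naturality square for the unit
of $L_n$ is a pullback. As the modal maps of a left exact modality, they form a
local class closed under composition, diagonals and dependent products
\cite{RSS20}. For a sufficiently large inaccessible $\kappa$, the relatively
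$\kappa$-compact maps have the same properties \cite{Lur09,Shu19}. Let
$p\colon\U_*\to\U$ classify the maps that lie in both classes.

The unit $\U\to L_n\U$ is an effective epimorphism, being the identity on
underlying spaces. The map $L_np$ pulls back along it to $p$, so by locality
$L_np$ is itself classified by a map $L_n\U\to\U$. This is a retraction of the
unit, whence $\U$ and $\U_*$ lie in $\E_n$. So $p$ is a universe in $\E$, and
every map of $\E$ is small for a suitable choice of $n$ and $\kappa$.

\emph{Replacement.} Suppose that $X\to\Gamma$ has a small diagonal, that
$A\to\Gamma$ is small, and that $A\to X$ factors through no proper subobject.
Then $X\to\Gamma$ lies in $\M_n$ because $\D_n$ is closed under shifts. It is
relatively $\kappa$-compact because in $\E_\infty$ it is the colimit of the
\v{C}ech nerve of $A\to X$, whose terms are small over $\Gamma$. So $X\to\Gamma$
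is small.

\emph{A missing suspension.} Let $M=\Q[[x_1,x_2,\dots]]$ be the module of
arbitrary formal sums of monomials. It lies in $\D_0$. Let $A=(\mathbb N,M)$ be
the constant local system, pointed at $0$. The suspension $\Sigma A$ in
$\E_\infty$ has underlying space $\Sigma\mathbb N$. Its local system is the shift
of the left Kan extension of $M$ along $\mathbb N\to\Sigma\mathbb N$. The fibers
of this map are countably infinite sets, so the values of the local system are
shifts of $\bigoplus_{\mathbb N}M$.

Suppose that $A$ has a suspension in $\E$, say in $\E_n$. This is then also the
suspension in $\E_{n+1}$, which is $L_{n+1}\Sigma A$. It follows that
$L_{n+1}(\bigoplus_{\mathbb N}M)$ is $x$-complete, where $x=x_{n+1}$.

Put $V=\bigoplus_{\mathbb N}\Q[[x]]$, and let $Y$ be the module of formal sums of
monomials in the other variables with coefficients in $V$. Then $Y$ lies in
$\D_{n+1}$, so the inclusion $\bigoplus_{\mathbb N}M\to Y$ factors through
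$L_{n+1}(\bigoplus_{\mathbb N}M)$. Including and extracting the terms that
involve only $x$ gives a factorization
\[
V\longrightarrow\bigoplus_{\mathbb N}M\longrightarrow
L_{n+1}\Bigl(\bigoplus_{\mathbb N}M\Bigr)\longrightarrow Y\longrightarrow V
\]
of the identity over $\Q[x]$. So $V$ is $x$-complete, which implies that the
equations $v_k-xv_{k+1}=e_k$ have a solution in $V$, where the $e_k$ are the
standard basis vectors. But then $v_0\equiv\sum_{k<m}x^ke_k\pmod{x^m}$ for all
$m$, and $v_0$ has infinitely many nonzero coordinates. This is impossible.
\end{example}

\begin{remark}
We do not know whether the convergence of Postnikov towers in
Theorem~\ref{thm:postnikov} can be weakened to Whitehead's principle. Nor do we
know whether Theorem~\ref{thm:main} holds if suspensions exist but the universes
are not closed under them. The recursion in Lemma~\ref{lem:zigzag} uses this
closure.
\end{remark}

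\end{document}
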